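\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\Sd}{{\mathbb{S}_{d-1}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\rr^d}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\chL}{\hat{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\ddiv}{{\rm div}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\step}[1]{\vip\underline{\it Step #1.}}

\begin{document}

\title[A short proof of anomalous diffusion]
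{A short proof of anomalous diffusion for multi-dimensional critical kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Tardif found the scaling limits of a particle in dimension $d\geq 2$ whose velocity is a
reversible diffusion with equilibrium of order $(1+|v|)^{-\beta}$. The limit is Brownian for $\beta\geq d+4$,
stable for $d\leq\beta<d+4$, and an integrated Bessel-type process for $d-2<\beta<d$.
We give a short proof of the whole theorem, critical cases included.
For $\beta\geq d$, we study the Laplace transform in time of the characteristic function of the position.
One energy estimate shows that it is nearly constant in the initial velocity, and one test function
computes the constant. Neither excursion measures nor eigenfunctions are needed.
The proof also removes the extra hypothesis made for $\beta=d+4$.
\end{abstract}

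\maketitle

\section{Introduction and results}

\subsection{Motivation and references}

Let $W$ be a Brownian motion in dimension $d\geq 2$, let $\beta>0$, and consider
\begin{equation}\label{eds}
V_t=v_0+W_t-\frac\beta2\int_0^tF(V_s)\dd s,\qquad X_t=x_0+\int_0^tV_s\dd s .
\end{equation}
The law of $(X_t,V_t)$ solves a kinetic Fokker-Planck equation. For forces like $F(v)=v/(1+|v|^2)$, which
arise in laser cooling (Barkai-Aghion-Kessler \cite{bak}), the equilibrium of $V$ has a polynomial
tail, and the large time behavior of $X$ depends on $\beta$.

\vip

The diffusive case $\beta>d+4$ was treated by Nasreddine-Puel \cite{np}, see also Pardoux-Veretennikov
\cite{pv}, and the case $\beta=d+4$ by Cattiaux-Nasreddine-Puel \cite{cnp}. In dimension one, stable limits were
obtained by Lebeau-Puel \cite{lp} with a spectral method, then by Fournier-Tardif \cite{ft1} and
B\'ethencourt \cite{be} with Brownian time changes.

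\vip

Fournier-Tardif \cite{ft} proved the theorem below in every dimension $d\geq2$, for forces that need not be
radial. In the stable regime they represent $|V|$ as a time-changed Brownian motion, couple the angular motion
with independent copies attached to the excursions, and pass to the limit in compensated Poisson integrals.
The two diffusive regimes are handled separately, by martingale limit theorems.

\vip

The later proofs that we know of are spectral, and concern the density of the particle. Bouin-Mouhot \cite{bm}
construct a fluid mode for $\beta\geq d$ and obtain rates of convergence. For $d<\beta<d+4$, Dechicha-Puel
\cite{dp} construct an eigenpair by the implicit function theorem, and Dechicha \cite{de} extends this to
non-symmetric equilibria. In these works one has to build the mode and then to control it at large velocities.

\vip

Our aim is to prove the full result of \cite{ft} without either construction.

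\subsection{Main results}

The setting is that of \cite{ft}.

\begin{ass}\label{as}
The initial condition is deterministic, with $v_0\neq0$. On $\rd\setminus\{0\}$ we have $F=\nabla\log U$, where
$U(v)=\Gamma(|v|)\gamma(v/|v|)$, the functions $\Gamma:[0,\infty)\to(0,\infty)$ and $\gamma:\Sd\to(0,\infty)$
are $C^\infty$, and $\Gamma(r)\sim r$ as $r\to\infty$.
\end{ass}

Then \eqref{eds} is well-posed, see Lemma \ref{wp}. With $\dd\theta$ the surface measure on $\Sd$, we put
\begin{gather*}
\mu(\dd v)=U(v)^{-\beta}\dd v,\qquad A=\int_\Sd\gamma(\theta)^{-\beta}\dd\theta,\qquad
\nu(\dd\theta)=A^{-1}\gamma(\theta)^{-\beta}\dd\theta,\\
M_\beta=\int_\Sd\theta\,\nu(\dd\theta),\qquad \alpha=\frac{\beta+2-d}3 .
\end{gather*}
We set $Z=\mu(\rd)$ if $\beta>d$ and $Z=A/2$ if $\beta=d$. Finally, $m_\beta=Z^{-1}\int v\,\mu(\dd v)$ if
$\beta>d+1$, and $\fc=A/(3Z)$ if $\beta=d+1$.

\begin{thm}[Fournier-Tardif]\label{mr}
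Grant Assumption \ref{as}. If $\beta=d+1$, assume also that $\int_1^\infty|r/\Gamma(r)-1|r^{-1}\dd r<\infty$.
For $\beta\geq d$, the finite-dimensional distributions of
$(\eta_\e[X_{t/\e}-b_\e t/\e])_{t\geq0}$ converge as $\e\to0$, as follows.
$$
\begin{array}{cllll}
&&\eta_\e&b_\e&\hbox{limit}\\[2pt]\hline
\hbox{(a)}&\beta>d+4&\e^{1/2}&m_\beta&\Sigma W\\
\hbox{(b)}&\beta=d+4&\e^{1/2}|\log\e|^{-1/2}&m_\beta&\Sigma W\\
\hbox{(c)}&d+1<\beta<d+4&\e^{1/\alpha}&m_\beta&\hbox{$\alpha$-stable}\\
\hbox{(d)}&\beta=d+1&\e&\fc M_\beta|\log\e|&\hbox{$1$-stable}\\
\hbox{(e)}&d<\beta<d+1&\e^{1/\alpha}&0&\hbox{$\alpha$-stable}\\
\hbox{(f)}&\beta=d&|\e\log\e|^{3/2}&0&\hbox{$2/3$-stable}
\end{array}
$$
In (a) and (b), $\Sigma$ is a symmetric positive-definite matrix. In (c)--(f), the limit is a stable L\'evy
process, none of whose one-dimensional projections is deterministic.

\vip

(g) If $0<\beta<d$, then $(\e^{3/2}X_{t/\e})_{t\geq0}$ converges in law, for the locally uniform topology, to
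$(\int_0^t\cV_s\dd s)_{t\geq0}$. Here $\cV$ is the continuous process of Definition \ref{ddd}, and $|\cV|$ is a
Bessel process of dimension $d-\beta$ started at $0$.
\end{thm}

\begin{rk}
This is slightly more than the statement of \cite{ft} (we refer to the version of December 2018). There,
(b) requires $\int_1^\infty|r\Gamma'(r)/\Gamma(r)-1|^2r^{-1}\dd r<\infty$, and (g) is proved for $\beta>d-2$, the
extension to smaller $\beta$ being anticipated in a remark.
\end{rk}

\subsection{Comments}

Cases (a)--(f) all reduce to finding the limit of one complex number $c_\e$, see Proposition \ref{crit}.
This number is an average of a resolvent $u$. Unlike an eigenfunction, $u$ is given by a formula and is
bounded by $1$, so that no estimate at large velocities is required. We only use the weak form of its
equation, which explains why $\Gamma'$ plays no role.

\vip

Several ingredients come from earlier work. The Laplace-Fourier transform was used for scattering models by
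Mellet-Mischler-Mouhot \cite{mmm}. Deducing a limit theorem from an asymptotically constant resolvent is
a form of the Trotter-Kato argument \cite[Chapter 1]{ek}, close to the approach to metastability of
Landim-Marcondes-Seo \cite{lms}. The use of a Hardy-Poincar\'e inequality, the velocity scale $\eta_\e^{-1/3}$ and
the limit equation \eqref{prof} appear in \cite{bm,dp,de}, and a weighted Poincar\'e inequality is already used
in \cite{ft} for (a). Our treatment of (a) follows Kipnis-Varadhan \cite{kv}. In (b), the corrector
$|v|^3\Psi(v/|v|)$ is taken from \cite{ft}. In (g), the skew product and the fact that the angle is refreshed at the
zeros of the radius are from \cite{ft}, see also Georgiou-Mijatovi\'c-Wade \cite{gmw}. Bessel limits of this kind go
back to Lamperti \cite{la}.

\vip

No result of \cite{ft,bm,dp,de} is used in the proofs. We obtain no rate of convergence. We describe the stable
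limits by their exponent \eqref{psi}, whereas \cite{ft} also gives their L\'evy measure in terms of the Brownian excursion.

\subsection{Plan of the paper}

Section \ref{inf} sketches the argument and Section \ref{nota} fixes the notation. Section \ref{Sres} contains
the energy estimate and the reduction to $c_\e$. The stable, integrated Bessel, diffusive and critical diffusive regimes
occupy Sections \ref{Ss}, \ref{Sb}, \ref{Sd} and \ref{Scd}. Three classical lemmas are proved in the appendix.

\section{Informal proof in the stable regime}\label{inf}

This section is only a guide. Take $d<\beta<d+1$, let $\cL$ be the generator of $V$, and set
$$
u(v)=\int_0^\infty e^{-t}\,\E_v\big[e^{i\eta_\e\xi\cdot (X_{t/\e}-x_0)}\big]\dd t,\qquad\hbox{so that}\qquad
\e(u-1)=\cL u+i\eta_\e(\xi\cdot v)u .
$$
If the limit is a L\'evy process with exponent $\psi$, then $u$ should tend to the constant $c=1/(1+\psi(\xi))$.

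\vip

To find $c$, multiply the equation by $\mu$ and use the variable $w=v/N$, with $N=\eta_\e^{-1/3}$. On the right,
$\mu$ and $\cL$ become homogeneous objects $\mu_\infty$ and $\cL_\infty$. On the left, the mass of $\mu$ collapses
to the origin. The limit $\Phi$ of $u(N\cdot)$ should therefore satisfy
$$
Z(c-1)\delta_0=[\cL_\infty\Phi+i(\xi\cdot w)\Phi]\,\mu_\infty,\qquad \Phi(0)=c .
$$
Away from $0$, this equation determines $\Phi$ up to the factor $c$. Testing it against a function equal to $1$
near $0$ then gives a linear equation for $c$. Homogeneity makes $\psi$ stable.

\section{Notation}\label{nota}

We write $D=\rd\setminus\{0\}$ and $B_r=\{|v|<r\}$. We fix a smooth radial function $\chi$ with
$\indiq_{B_1}\leq\chi\leq\indiq_{B_2}$ and set $\chi_r=\chi(\cdot/r)$. Radial functions are also viewed as
functions of the radius. Constants $C$ never depend on $\e$.

\vip

Put $n(r)=r^{d-1}\Gamma(r)^{-\beta}$, so that $\mu=A\,n(r)\dd r\,\nu(\dd\theta)$ in polar coordinates.
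The generator of $V$ is
\begin{equation}\label{polar}
\cL=\tfrac12U^\beta\ddiv(U^{-\beta}\nabla\,\cdot)=\frac1{2n}\partial_r(n\,\partial_r\,\cdot)+\frac1{r^2}\chL,
\qquad\hbox{where}\quad \chL=\tfrac12\gamma^\beta\ddiv_S(\gamma^{-\beta}\nabla_S\,\cdot)
\end{equation}
acts on the sphere. Functions are complex-valued, and we use the \emph{bilinear} form
$$
\cE(f,\varphi)=\frac12\int\nabla f\cdot\nabla\varphi\,\dd\mu,\qquad \cE(f)=\cE(f,\bar f).
$$
For $\zeta$ real, expanding the gradients gives
\begin{equation}\label{ims}
\re\cE(f,\zeta^2\bar f)=\cE(\zeta f)-\frac12\int|f|^2|\nabla\zeta|^2\dd\mu .
\end{equation}

For $N\geq1$, let $\mu_N(\dd w)=[U(Nw)/N]^{-\beta}\dd w$, so that $\mu_1=\mu$. Its density is comparable to
$(N^{-1}+|w|)^{-\beta}$, uniformly in $N$. As $N\to\infty$ this density converges, uniformly on compact subsets of
$D$, to that of $\mu_\infty(\dd w)=[|w|\gamma(w/|w|)]^{-\beta}\dd w$. For $N\in[1,\infty]$, we denote by $\cE_N$ and
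$\cL_N$ the form and the generator associated with $\mu_N$. They satisfy \eqref{ims}, and
$\cE_N(\chi_r)\leq Cr^{d-2-\beta}$.

\section{Reduction to a resolvent equation}\label{Sres}

We start with the radius. The function $\ell(r)=2\int_0^rn(y)^{-1}\int_0^yn(x)\dd x\,\dd y$ solves $\cL\ell=1$.
Since $n(r)\sim r^{d-1-\beta}$, it increases to infinity.

\begin{lem}\label{wp}
Equation \eqref{eds} has a pathwise unique global solution, and $V$ stays in $D$. The process $\ell(|V_t|)-t$
is a local martingale with bracket $\int_0^t\ell'(|V_s|)^2\dd s$, and
\begin{equation}\label{max}
\PR\Big(\sup_{[0,T]}|V|\geq r\Big)\leq\frac{\ell(|v_0|)+T}{\ell(r)} .
\end{equation}
\end{lem}

\begin{proof}
As $F$ is smooth on $D$, there is a unique solution up to the time $\tau$ at which $V$ has left every compact
subset of $D$. It\^o's formula and optional stopping give the last two claims before $\tau$. On $\{\tau<\infty\}$,
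$V$ is thus bounded on $[0,\tau)$. The function $h(r)=\int_1^r\dd y/n(y)$ solves $\cL h=0$, so on this event the
continuous local martingale $h(|V_t|)$ is bounded above, and has a finite limit at $\tau$. But $h(0+)=-\infty$ since
$d\geq2$. Hence $V$ stays in a compact subset of $D$, which is absurd, and $\tau=\infty$.
\end{proof}

In the rest of this section $\beta\geq d$. We fix $\xi\in\rd$, write $\eta=\eta_\e$ and $b=b_\e$, and set
$$
Y_t=\eta\int_0^{t/\e}(V_s-b)\dd s,\qquad g(v)=\xi\cdot(v-b),\qquad
u(v)=\int_0^\infty e^{-t}\,\E_v[e^{i\xi\cdot Y_t}]\dd t .
$$
We call $c_\e$ the Lebesgue average of $u$ over $B_1$, and we put $z=u-c_\e$. All these objects depend on $\e$.
Clearly $|u|\leq1$ and $|z|\leq2$. Since $\eta x_0\to0$, it suffices to prove (a)--(f) for $Y$.

\begin{lem}\label{res}
We have $u\in H^1_{loc}(\rd)$. For all compactly supported $\varphi\in H^1(\rd)$ and all $r\geq1$,
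\begin{gather}
\cE(u,\varphi)=\int[\e(1-u)+i\eta gu]\varphi\,\dd\mu,\label{weak}\\
\cE(\chi_ru)\leq\cE(\chi_r)+\e\int(\re u-|u|^2)\chi_r^2\,\dd\mu,\label{en}\\
\int_{B_r}\Big(|\nabla z|^2+\frac{|z|^2}{(1+|v|)^2}\Big)\dd\mu\leq C\big(r^{d-2-\beta}+\e\mu(B_{2r})\big),\label{key}
\end{gather}
where $C$ does not depend on $r$. In particular, $z\to0$ in $L^2_{loc}(\rd)$ as $\e\to0$.
\end{lem}

\begin{proof}
Let $D_k=\{1/k<|v|<k\}$ and let $\tau_k$ be the exit time of $V$ from $D_k$. Since $g$ is real, the Lax-Milgram
theorem provides $u_k\in H^1_0(D_k)$ satisfying \eqref{weak} for all $\varphi\in H^1_0(D_k)$. By elliptic
regularity, $u_k$ is smooth on $\bar D_k$ and solves $(\e-\cL-i\eta g)u_k=\e$. It\^o's formula then gives
$u_k(v)=\E_v\int_0^{\e\tau_k}e^{-t}e^{i\xi\cdot Y_t}\dd t$. Extended by $0$, the functions $u_k$ are thus bounded by
$1$ and converge to $u$ pointwise on $D$.

Take $\varphi=\chi_r^2\bar u_k$ and keep the real part. The term in $g$ disappears, and \eqref{ims} gives \eqref{en}
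for $u_k$. Hence $u_k\to u$ weakly in $H^1_{loc}(\rd)$, and $u$ satisfies \eqref{en}. It also satisfies \eqref{weak}
for $\varphi\in C_c^\infty(D)$. This is enough, because $C^\infty_c(D)$ is dense in $H^1(\rd)$ when $d\geq2$.

Inequality \eqref{key} follows from \eqref{en} and the Hardy inequality of Lemma \ref{hardy}. For the last claim,
let $\e\to0$ and then $r\to\infty$ in \eqref{key}.
\end{proof}

\begin{prop}\label{crit}
Suppose that for each $\xi\in\rd$ there is $\psi(\xi)\in\mathbb C$ such that $(1+\psi(\xi))c_\e\to1$, and that
$\psi(a\xi)\to0$ as $a\downarrow0$. Then the finite-dimensional distributions of $Y$ converge to those of a L\'evy
process $S$ with $\E[e^{i\xi\cdot S_t}]=e^{-t\psi(\xi)}$.
\end{prop}

\begin{proof}
\underline{\it Step 1.} We show that $\E|z(V_{t/\e})|\to0$ for every $t\geq0$. By Lemma \ref{heat},
\begin{equation}\label{split}
\E|z(V_T)|\leq\kappa(T)\,\|z\indiq_{B_r}\|_{L^2(\mu)}+2\PR(|V_T|\geq r),
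\end{equation}
where $\kappa$ is nonincreasing, and tends to $0$ at infinity if $\beta=d$.

Let $t>0$. If $\beta>d$, then $\mu$ is finite, so $z\to0$ in $L^2(\mu)$ and we take $r=\infty$. If $\beta=d$, we take
$r=K|\e\log\e|^{-1/2}$ with $K$ fixed. Then $\e r^2\log r\to K^2/2$, while $\mu(B_{2r})\sim A\log r$ and
$\ell(r)\sim r^2\log r$. So $\|z\indiq_{B_r}\|_{L^2(\mu)}$ stays bounded by \eqref{key}, and \eqref{max} gives
$\limsup\E|z(V_{t/\e})|\leq4t/K^2$. We let $K\to\infty$.

For $t=0$, the Markov property gives $u(v_0)=\E[e^{i\xi\cdot Y_\e}u(V_1)]+O(\e)$. Here
$Y_\e=\eta\int_0^1(V_s-b)\dd s\to0$ a.s., and $\E|z(V_1)|\to0$ by \eqref{split} with $r$ fixed and large.
Thus $z(v_0)\to0$.

\step2 Fix $s\geq0$. Let $G$ be a random variable, possibly depending on $\e$, which is bounded by $1$ and measurable
with respect to $(V_r)_{r\leq s/\e}$. For $t\geq s$, set
$$
f(t)=\E[Ge^{i\xi\cdot(Y_t-Y_s)}],\qquad
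\tilde f(t)=\int_t^\infty e^{t-r}f(r)\dd r=\E[Ge^{i\xi\cdot(Y_t-Y_s)}u(V_{t/\e})],
$$
the last equality being the Markov property. Write $\psi=\psi(\xi)$. By Step 1, the function
$q=f-(1+\psi)\tilde f$ tends to $0$ pointwise and boundedly. Since $\tilde f'=\tilde f-f=-\psi\tilde f-q$, we get
$\tilde f(t)-e^{-(t-s)\psi}\tilde f(s)\to0$. Multiplying by $1+\psi$, we conclude that
$$
\E[Ge^{i\xi\cdot(Y_t-Y_s)}]-e^{-(t-s)\psi(\xi)}\,\E[G]\longrightarrow0 .
$$

\step3 By induction, for $0=t_0<\dots<t_k$ and $\xi_1,\dots,\xi_k\in\rd$,
$$
\E\Big[\prod_{j=1}^ke^{i\xi_j\cdot(Y_{t_j}-Y_{t_{j-1}})}\Big]\longrightarrow\prod_{j=1}^ke^{-(t_j-t_{j-1})\psi(\xi_j)} .
$$
As $\psi$ is continuous at $0$ along each line, L\'evy's theorem shows that each coordinate of $Y_t$ is tight. Hence
the functions $e^{-t\psi}$ are characteristic functions. They define a L\'evy process $S$, and the result follows.
\end{proof}

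\section{The stable regime}\label{Ss}

In this section $d\leq\beta<d+4$. We call \emph{$\xi$-profile with value $c\in\mathbb C$} a function
$\Phi\in H^1_{loc}(D)$ such that
\begin{equation}\label{prof}
\cL_\infty\Phi+i(\xi\cdot w)\Phi=0\quad\hbox{weakly in $D$,}\qquad
\int\frac{|\Phi-c|^2}{|w|^2}\,\dd\mu_\infty<\infty .
\end{equation}
The first condition means that $\cE_\infty(\Phi,\varphi)=i\int(\xi\cdot w)\Phi\varphi\,\dd\mu_\infty$ for all
$\varphi\in H^1$ with compact support in $D$. Existence will come out of the proof of the theorem.

\begin{lem}\label{uniq}
For given $\xi$ and $c$, there is at most one profile.
\end{lem}

\begin{proof}
By linearity we may assume that $c=0$. Test against $\zeta^2\bar\Phi$, with $\zeta=\chi_K-\chi_{1/K}$, and take the
real part. By \eqref{ims},
$$
\cE_\infty(\zeta\Phi)=\frac12\int|\Phi|^2|\nabla\zeta|^2\dd\mu_\infty
\leq C\int_{\{|w|\leq2/K\}\cup\{|w|\geq K\}}\frac{|\Phi|^2}{|w|^2}\,\dd\mu_\infty ,
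$$
which tends to $0$ as $K\to\infty$. So $\Phi$ is constant, and it vanishes because $\int|w|^{-2}\dd\mu_\infty=\infty$.
\end{proof}

We set $N=\eta^{-1/3}$ and note that $b/N\to0$. The next lemma is the only place where the exact
value of $b$ matters.

\begin{lem}\label{drift}
The vector $k_\e=\int(w-b/N)\chi\,\dd\mu_N$ has a limit $k\in\rd$. It equals $\int w\chi\,\dd\mu_\infty$ if
$\beta<d+1$, and $-\int w(1-\chi)\dd\mu_\infty$ if $\beta>d+1$.
\end{lem}

\begin{proof}
For $\beta\neq d+1$ this is dominated convergence, using $b=0$ if $\beta<d+1$, and $\int(w-b/N)\dd\mu_N=0$ if
$\beta>d+1$. If $\beta=d+1$, then $b=AZ^{-1}M_\beta\log N$ and $\int\chi_N\dd\mu=Z+O(1/N)$, whence
$$
k_\e=\int(v-b)\chi_N\,\dd\mu
=AM_\beta\Big[\int_0^\infty\Big(\frac r{\Gamma(r)}\Big)^{d+1}\chi_N(r)\frac{\dd r}r-\log N\Big]+o(1).
$$
This converges, because $\int_1^\infty\chi_N(r)r^{-1}\dd r-\log N$ is constant and
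$\int_1^\infty|(r/\Gamma(r))^{d+1}-1|r^{-1}\dd r$ is finite by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}-(c)-(d)-(e)-(f)]
\underline{\it Step 1.} We rescale. Put $\phi(w)=u(Nw)$ and $\lambda=\e N^2$. We have $\e N^{\beta+2-d}=1$ if
$\beta>d$, while $\lambda=1/|\log\e|$ and $\log N\sim|\log\e|/2$ if $\beta=d$. In both cases,
$$
\lambda\to0\qquad\hbox{and}\qquad\lambda\mu_N(B_K)=\e N^{\beta+2-d}\mu(B_{KN})\to Z\quad\hbox{for every $K>0$.}
$$
In the variable $w$, and with $r=KN$ for some $K\geq1$, Lemma \ref{res} reads
\begin{gather}
\cE_N(\phi,\varphi)=\int[\lambda(1-\phi)+i\xi\cdot(w-b/N)\phi]\varphi\,\dd\mu_N,\label{weakN}\\
\cE_N(\chi_K\phi)\leq\cE_N(\chi_K)+\lambda\int(\re\phi-|\phi|^2)\chi_K^2\,\dd\mu_N,\label{enN}\\
\limsup_{\e\to0}\int_{B_K}\Big(|\nabla\phi|^2+\frac{|\phi-c_\e|^2}{(N^{-1}+|w|)^2}\Big)\dd\mu_N\leq C,\label{keyN}
\end{gather}
with $C$ independent of $K$.

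\step2 By \eqref{keyN}, every sequence $\e\to0$ has a subsequence along which $c_\e\to c$ and $\phi\to\Phi$, weakly
in $H^1_{loc}(D)$ and strongly in $L^2_{loc}(D)$. Passing to the limit in \eqref{weakN} and \eqref{keyN}, we see that
$\Phi$ is a $\xi$-profile with value $c$.

Moreover, $\lambda\int_{B_{2K}}|\phi-c_\e|^2\dd\mu_N=O(\lambda)\to0$ by \eqref{keyN}. So $\phi$ may be replaced by $c$
in the integrals against $\lambda\mu_N$, which gives
\begin{equation}\label{dirac}
\lambda\int(1-\phi)\chi\,\dd\mu_N\to Z(1-c),\qquad
\lambda\int(\re\phi-|\phi|^2)\chi_K^2\,\dd\mu_N\to Z(\re c-|c|^2).
\end{equation}

\step3 We now choose $\varphi=\chi$ in \eqref{weakN}:
$$
\cE_N(\phi,\chi)=\lambda\int(1-\phi)\chi\,\dd\mu_N+i\int\xi\cdot(w-b/N)(\phi-c_\e)\chi\,\dd\mu_N+ic_\e\,\xi\cdot k_\e .
$$
The left side converges, since $\nabla\chi$ has compact support in $D$. In the second integral on the right, only a
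small ball $B_\delta$ needs attention. By \eqref{keyN} and the Cauchy-Schwarz inequality, the square of its
contribution is at most
$$
C\int_{B_\delta}|w-b/N|^2(N^{-1}+|w|)^{2-\beta}\dd w .
$$
The integrand is bounded by $C(1+|w|^{4-\beta})$ when $b$ is constant, and by $C|w|^{1-d}$ in case (d). As
$\beta<d+4$, this contribution is uniformly small with $\delta$. We therefore obtain
\begin{equation}\label{scal}
Z(1-c)=\cE_\infty(\Phi,\chi)-i\int(\xi\cdot w)(\Phi-c)\chi\,\dd\mu_\infty-ic\,\xi\cdot k .
\end{equation}
If $c$ were $0$, then $\Phi$ would vanish by Lemma \ref{uniq}, and \eqref{scal} would read $Z=0$. Hence $c\neq0$, and
$\Phi_\xi=\Phi/c$ is the unique $\xi$-profile with value $1$. It does not depend on the subsequence. We define
\begin{equation}\label{psi}
\psi(\xi)=\frac{J(\xi,\chi)-i\xi\cdot k}Z,\quad\hbox{where}\quad
J(\xi,\varphi)=\cE_\infty(\Phi_\xi,\varphi)-i\int(\xi\cdot w)(\Phi_\xi-1)\varphi\,\dd\mu_\infty .
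\end{equation}
Then \eqref{scal} says that $(1+\psi(\xi))c=1$. Consequently $(1+\psi(\xi))c_\e\to1$ as $\e\to0$.

\step4 We check that $\re\psi(\xi)>0$ for $\xi\neq0$. Let $\e\to0$ and then $K\to\infty$ in \eqref{enN}. By
\eqref{dirac} and lower semicontinuity,
$$
|c|^2\cE_\infty(\Phi_\xi)\leq Z(\re c-|c|^2)=Z|c|^2\,\re\psi(\xi).
$$
Now $\cE_\infty(\Phi_\xi)>0$, because a constant profile with value $1$ would equal $1$, and $1$ does not solve
\eqref{prof}.

\step5 It remains to study the scaling. For $a>0$, Lemma \ref{uniq} gives $\Phi_{a^3\xi}=\Phi_\xi(a\,\cdot)$, whence
$J(a^3\xi,\chi)=a^{3\alpha}J(\xi,\chi_a)$ by a change of variables. Testing \eqref{prof} against $\chi_a-\chi$, we find
$J(\xi,\chi_a)=J(\xi,\chi)+i\xi\cdot\int w(\chi_a-\chi)\dd\mu_\infty$. Thus
$$
\psi(a^3\xi)=a^{3\alpha}\psi(\xi)+\frac iZ\,\xi\cdot\Big[a^{3\alpha}\Big(k+\int w(\chi_a-\chi)\dd\mu_\infty\Big)-a^3k\Big].
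$$
If $\alpha\neq1$, the formulas of Lemma \ref{drift} give $k+\int w(\chi_a-\chi)\dd\mu_\infty=a^{3-3\alpha}k$, and the
bracket vanishes. If $\alpha=1$, then $\int w(\chi_a-\chi)\dd\mu_\infty=AM_\beta\log a$. So for all $a>0$,
$$
\psi(a\xi)=a^\alpha\psi(\xi)\quad\hbox{if $\alpha\neq1$,}\qquad
\psi(a\xi)=a\psi(\xi)+i\fc\,(a\log a)\,\xi\cdot M_\beta\quad\hbox{if $\alpha=1$.}
$$
In particular $\psi(a\xi)\to0$ as $a\downarrow0$, and Proposition \ref{crit} applies. The limit is $\alpha$-stable by
these identities, and its projections are not deterministic by Step 4.
\end{proof}

\begin{rk}
If $\gamma\equiv1$, then $M_\beta=k=0$, and Lemma \ref{uniq} shows that $\psi$ is invariant under orthogonal
transformations. It is then a positive multiple of $|\xi|^\alpha$.
\end{rk}

\section{The integrated Bessel regime}\label{Sb}

Here $0<\beta<d$ and $\delta=d-\beta$. Let $(Q_s)_{s\geq0}$ be the semigroup generated by $\chL$ on $\Sd$, and put
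$Q_\infty f=\int f\dd\nu$. The sphere being compact and connected, $Q_1$ has a density bounded from below, so that
$Q_sf\to Q_\infty f$ uniformly by Doeblin's argument. Hence, for each $f\in C(\Sd)$,
\begin{equation}\label{Q}
s\mapsto Q_sf\quad\hbox{is continuous from $[0,\infty]$ to $C(\Sd)$.}
\end{equation}

\begin{defi}[\cite{ft}]\label{ddd}
Let $\cR$ be a Bessel process of dimension $\delta$ started at $0$, and let $(I_j)$ be the connected components of
$\{t:\cR_t>0\}$. Let $t_j$ be the midpoint of $I_j$, or $t_j=1$ if $I_j=(0,\infty)$. Take i.i.d. stationary
$\chL$-diffusions $(\Theta^j_s)_{s\in\rr}$, independent of $\cR$. We set $\cV_t=0$ if $\cR_t=0$, and
$$
\cV_t=\cR_t\,\Theta^j_{\int_{t_j}^t\cR_s^{-2}\dd s}\qquad\hbox{if $t\in I_j$.}
$$
\end{defi}

Then $|\cV|=\cR$. The process $\cV$ is continuous on each $I_j$, and also at the zeros of $\cR$.

\begin{lem}\label{rad}
The process $R^\e_t=\sqrt\e|V_{t/\e}|$ converges in law to $\cR$, for the locally uniform topology.
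\end{lem}

\begin{proof}
By Lemma \ref{wp}, $\rho^\e_t=\delta\e\ell(|V_{t/\e}|)$ is such that $\rho^\e_t-\delta t$ is a local martingale with
bracket $\int_0^t\e\delta^2\ell'(|V_{s/\e}|)^2\dd s$, and $\sup_{[0,T]}\rho^\e$ is bounded in probability. Since
$n(r)\sim r^{\delta-1}$, we have $\delta\ell'(r)\sim2r$ and $\delta\ell(r)\sim r^2$. So for each $a>0$ there is $C_a$ with
$$
|\delta^2\ell'(r)^2-4\delta\ell(r)|+|r^2-\delta\ell(r)|\leq C_a+a\delta\ell(r)\qquad\hbox{for all $r>0$.}
$$
It follows that $(R^\e)^2-\rho^\e$ tends to $0$, locally uniformly in probability, and so does the difference between
the bracket and $4\int_0^t\rho^\e_s\dd s$. Also $\rho_0^\e\to0$.

We now use the diffusion approximation theorem \cite[Theorem 7.4.1]{ek}. It states that continuous semimartingales converge
in law to the solution of a well-posed SDE with continuous coefficients if their initial values converge and if
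their drifts and brackets match those of the SDE up to errors that vanish locally uniformly in probability. Here the
SDE is $\dd\rho_t=\delta\,\dd t+2\sqrt{|\rho_t|}\,\dd W^1_t$ with $\rho_0=0$, whose solution is $\cR^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}-(g)]
\underline{\it Step 1.} We use the classical skew product, see \cite[Section 7.15]{imk} for the Brownian case. Let $R$
be a copy of $|V|$, let $\Theta$ be an independent $\chL$-diffusion started at $\theta_0=v_0/|v_0|$, and set
$H_t=\int_0^tR_s^{-2}\dd s$. Given $R$, the process $\Theta_{H_t}$ is a diffusion with generator $R_t^{-2}\chL$. By
\eqref{polar}, $R_t\Theta_{H_t}$ thus solves the martingale problem for $\cL$, and has the law of $V$. Consequently
$\e^{3/2}(X_{t/\e}-x_0)$ has the same law, as a process, as $\int_0^tV^\e_s\dd s$, where
$$
V^\e_t=R^\e_t\,\Theta_{\int_0^t(R^\e_s)^{-2}\dd s}
$$
and $\Theta$ is independent of $R^\e$.

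By Lemma \ref{rad} and Skorokhod's theorem we may assume, along any given sequence $\e\to0$, that $R^\e\to\cR$ a.s.,
locally uniformly. We freeze radial paths for which this convergence and the conclusion of Lemma \ref{bess} hold.
We denote by $\E'$ the expectation over the angular processes. It suffices to prove the convergence in law under $\E'$.

\step2 Take $0=s_0<s_1<\dots<s_k$ and linear forms $e_1,\dots,e_k$ on $\rd$. We claim that
\begin{equation}\label{mom}
\E'\Big[\prod_{j=1}^ke_j(V^\e_{s_j})\Big]\longrightarrow\E'\Big[\prod_{j=1}^ke_j(\cV_{s_j})\Big].
\end{equation}
This is obvious if $\cR_{s_j}=0$ for some $j\geq1$, so we exclude that case. With
$h^\e_j=\int_{s_{j-1}}^{s_j}(R^\e_s)^{-2}\dd s$, the Markov property of $\Theta$ shows that the left side equals
$$
R^\e_{s_1}\cdots R^\e_{s_k}\;Q_{h_1^\e}\big(e_1Q_{h_2^\e}(e_2\cdots Q_{h_k^\e}e_k)\big)(\theta_0).
$$
By Lemma \ref{bess}, $h_j=\int_{s_{j-1}}^{s_j}\cR_s^{-2}\dd s$ is infinite exactly when $s_{j-1}$ and $s_j$ do not lie in
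the same component of $\{\cR>0\}$. In view of Definition \ref{ddd}, the right side of \eqref{mom} is therefore given by the
same formula, with $\cR$ and $h_j$ in place of $R^\e$ and $h_j^\e$. Finally $h^\e_j\to h_j$, by uniform convergence if
$h_j<\infty$ and by Fatou's lemma otherwise. So \eqref{mom} follows from \eqref{Q}.

\step3 On each $[0,T]$, the frozen paths $|V^\e|=R^\e$ are bounded uniformly in $\e$. The processes
$\int_0^\cdot V^\e_s\dd s$ are thus uniformly bounded and Lipschitz there, and in particular tight. Integrating
\eqref{mom} over the times, we see that all their mixed moments converge to those of $\int_0^\cdot\cV_s\dd s$. Moments
determine the law of a bounded random vector, so the proof is complete.
\end{proof}

\section{The diffusive regime}\label{Sd}

We begin with a computation valid for all $\beta\geq d+4$. Then $b=m_\beta$, so that $\int g\,\dd\mu=0$. Put
$$
\|f\|^2=\int\Big(|\nabla f|^2+\frac{|f|^2}{(1+|v|)^2}\Big)\dd\mu .
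$$
Letting $r\to\infty$ in \eqref{key} gives $\|z\|\leq C\sqrt\e$. Taking $\varphi=\chi_r$ in \eqref{weak} and letting
$r\to\infty$ gives $\e\int(u-1)\dd\mu=i\eta\int gz\,\dd\mu$. As $\int z\,\dd\mu\to0$, we get
$Z(c_\e-1)=i\eta\e^{-1}\int gz\,\dd\mu+o(1)$. By Proposition \ref{crit}, it is thus enough to find a positive-definite
quadratic form $\psi(\xi)=\frac12|\Sigma\xi|^2$ such that
\begin{equation}\label{goal}
\int gz\,\dd\mu=\frac\e\eta\big(ic_\e Z\psi(\xi)+o(1)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mr}-(a)]
Here $\e/\eta=\eta$ and $\int g^2(1+|v|)^2\dd\mu<\infty$. By Lemma \ref{hardy}, the functions with finite energy and
zero mean on $B_1$ form a Hilbert space for $\cE$, on which $\cE^{1/2}$ is equivalent to $\|\cdot\|$. The linear form
$\varphi\mapsto\int g\varphi\,\dd\mu$ is continuous on this space, and it vanishes on constants. So the Riesz theorem
provides a real $f$ with $\|f\|<\infty$ and $\cE(f,\varphi)=\int g\varphi\,\dd\mu$ for all $\varphi$ of finite energy.
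This function is linear in $\xi$, and not constant when $\xi\neq0$.

Since $\|\chi_rf-f\|\to0$ as $r\to\infty$, we may take $\varphi=f$ in \eqref{weak}. This gives
$$
\int gz\,\dd\mu=\cE(u,f)=\e\int(1-u)f\,\dd\mu+i\eta c_\e\int gf\,\dd\mu+i\eta\int gfz\,\dd\mu .
$$
The first term is $O(\e)$. The last one is $o(\eta)$, because $gf\in L^1(\mu)$ and $z\to0$ boundedly in measure. As
$\int gf\,\dd\mu=\cE(f)$, we obtain \eqref{goal} with $\psi(\xi)=\cE(f)/Z$.
\end{proof}

\section{The critical diffusive regime}\label{Scd}

For $\beta=d+4$, we replace the function $f$ above by a truncated solution of the homogeneous Poisson equation.

\begin{proof}[Proof of Theorem \ref{mr}-(b)]
Put $L=|\log\e|$ and $N=\eta^{-1/3}$. Then $\e/\eta=\eta L$, $\log N\sim L/6$ and $\|z\|\leq C\eta\sqrt L$.

\step1 The operator $\chL$ is elliptic, self-adjoint and nonpositive on $L^2(\nu)$. So there is a unique smooth real
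$\Psi$ on $\Sd$ with $(9/2-\chL)\Psi=\xi\cdot\theta$, and
$$
\psi(\xi)=\frac A{6Z}\int(\xi\cdot\theta)\Psi\,\dd\nu=\frac A{12Z}\int\big(9\Psi^2+|\nabla_S\Psi|^2\big)\dd\nu
$$
is a positive-definite quadratic form in $\xi$. By \eqref{polar} with $n(r)=r^{-5}$, the function
$f(v)=|v|^3\Psi(v/|v|)$ solves $\cL_\infty f=-\xi\cdot v$ in $D$. We truncate it with $\zeta=\chi_N-\chi$.

\step2 We show that $\int gz\,\dd\mu=\cE(u,f\zeta)+o(\eta L)$. On $\{|v|\geq1\}$, the measures $|v|^4\mu$ and
$|v|^4\mu_\infty$ are comparable to $r^{-1}\dd r\,\dd\theta$. For any radial $\omega$ vanishing on $B_1$, the
Cauchy-Schwarz inequality thus gives
\begin{equation}\label{cs}
\int\big(|v|^2|\nabla z|+|v||z|\big)|\omega|\,\dd(\mu+\mu_\infty)\leq C\|z\|\Big(\int_1^\infty\omega(r)^2\frac{\dd r}r\Big)^{1/2}.
\end{equation}
Now $|v||\nabla\zeta|\leq C\omega$ with $\omega=\indiq_{[1,2]}+\indiq_{[N,2N]}$, so that the terms containing
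$\nabla\zeta$ below are $O(\|z\|)$:
\begin{gather*}
\int(\xi\cdot v)z\zeta\,\dd\mu_\infty=\cE_\infty(f,z\zeta)=\frac12\int\zeta\,\nabla f\cdot\nabla z\,\dd\mu_\infty+O(\|z\|),\\
\cE(u,f\zeta)=\frac12\int\zeta\,\nabla f\cdot\nabla z\,\dd\mu+O(\|z\|).
\end{gather*}
We replace $\mu_\infty$ by $\mu$ in the two integrals of the first line. The error is controlled by \eqref{cs} with
$\omega(r)=[(\Gamma(r)/r)^\beta-1]\indiq_{[1,2N]}(r)$. Since $\Gamma(r)/r\to1$, it is
$\|z\|\,o(\sqrt{\log N})=o(\eta L)$. Hence $\int(\xi\cdot v)z\zeta\,\dd\mu=\cE(u,f\zeta)+o(\eta L)$. To finish the step,
we note that
$$
\Big|\int\big(g-(\xi\cdot v)\zeta\big)z\,\dd\mu\Big|\leq C\int|z|\dd\mu+C\int_{|v|>N}|v|\dd\mu
\leq C(\|z\|+N^{-3})=o(\eta L).
$$

\step3 By \eqref{weak},
$$
\cE(u,f\zeta)=\e\int(1-u)f\zeta\,\dd\mu+i\eta c_\e\int gf\zeta\,\dd\mu+i\eta\int gf\zeta z\,\dd\mu .
$$
The first term is $O(\e)=o(\eta L)$, as $f\in L^1(\mu)$. The last integral is bounded by
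$C\|z\|(\int_{B_{2N}}|v|^{10}\dd\mu)^{1/2}\leq C\|z\|N^3\leq C\sqrt L$. Finally, in polar coordinates,
$$
\int gf\zeta\,\dd\mu=A\int(\xi\cdot\theta)\Psi\,\dd\nu\int_1^\infty r^4n(r)\zeta(r)\dd r+O(1)=LZ\psi(\xi)+o(L).
$$
Together with Step 2, this proves \eqref{goal}.
\end{proof}

\section{Appendix}

\subsection{A Hardy inequality}

\begin{lem}\label{hardy}
Let $\beta>d-2$. There is $C$ such that, for all $R\geq1$ and all $f\in H^1(B_R)$ with $\int_{B_1}f\,\dd v=0$,
$$
\int_{B_R}\frac{|f|^2}{(1+|v|)^2}\,\dd\mu\leq C\int_{B_R}|\nabla f|^2\dd\mu .
$$
\end{lem}

\begin{proof}
We may assume that $f$ is smooth. The Poincar\'e and trace inequalities on $B_1$ bound
$\int_{B_1}|f|^2\dd v+\int_\Sd|f|^2\dd\theta$ by $C\int_{B_1}|\nabla f|^2\dd v$. With $p=\beta+2-d>0$, we have along each ray
$$
\partial_r(r^{-p}|f|^2)\leq-\frac p2r^{-p-1}|f|^2+\frac2pr^{1-p}|\partial_rf|^2 .
$$
We integrate this over $[1,R]\times\Sd$, where $\mu$ is comparable to $r^{1-p}\dd r\,\dd\theta$.
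\end{proof}

\subsection{The law of the velocity}

\begin{lem}\label{heat}
There is a nonincreasing $\kappa:(0,\infty)\to[0,\infty)$ such that $\E|f(V_T)|\leq\kappa(T)\|f\|_{L^2(\mu)}$ for all
$T>0$ and all measurable $f$. If $\mu$ is infinite, then $\kappa(T)\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
The process $V$ is the Brownian motion of the weighted manifold $(D,\mu)$. We use the following facts, valid on any
weighted manifold, see \cite[Chapter 7]{g}. The heat semigroup $(P_t)$ is the self-adjoint contraction semigroup of
$L^2(\mu)$ associated with the closure of $\cE$ on $C_c^\infty(D)$. It has a kernel $p_t$ with
$p_t(v_0,\cdot)\in L^2(\mu)$ and $P_sp_t(v_0,\cdot)=p_{s+t}(v_0,\cdot)$.

We take $\kappa(T)=\|p_T(v_0,\cdot)\|_{L^2(\mu)}$. By the spectral theorem, $p_T(v_0,\cdot)$ converges in $L^2(\mu)$
to a function with zero energy. This function is constant, and thus vanishes if $\mu$ is infinite.
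\end{proof}

\subsection{The Bessel clock}

\begin{lem}\label{bess}
Let $\cR$ be a Bessel process of dimension $\delta>0$ started at $0$. Almost surely, $\int_s^t\cR_r^{-2}\dd r=\infty$
whenever $0=s<t$, and whenever $\cR_s>0$ and $\cR$ vanishes somewhere in $[s,t]$.
\end{lem}

\begin{proof}
By scaling, $\int_0^t\cR_r^{-2}\dd r$ and $\int_0^{2t}\cR_r^{-2}\dd r$ have the same law. The second is strictly larger
than the first when the first is finite. So both are a.s. infinite.

For the other claim it suffices to consider rational $s$. Up to the first zero $\tau$ after $s$, we have
$\dd\log\cR_r=\cR_r^{-1}\dd W^1_r+\frac{\delta-2}2\cR_r^{-2}\dd r$ for a one-dimensional Brownian motion $W^1$. If $\tau$ and
$\int_s^\tau\cR_r^{-2}\dd r$ were both finite, then $\log\cR_r$ would have a finite limit as $r\uparrow\tau$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bak} E. Barkai, E. Aghion, D. A. Kessler, From the area under the Bessel excursion to anomalous diffusion of
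cold atoms, \emph{Phys. Rev. X} 4 (2014), 021036.

\bibitem{be} L. B\'ethencourt, Stable limit theorems for additive functionals of one-dimensional diffusion processes,
arXiv:2104.06027.

\bibitem{bm} \'E. Bouin, C. Mouhot, Quantitative fluid approximation in transport theory: a unified approach,
\emph{Probab. Math. Phys.} 3 (2022), no. 3; arXiv:2011.07836.

\bibitem{cnp} P. Cattiaux, E. Nasreddine, M. Puel, Diffusion limit for kinetic Fokker-Planck equation with heavy tails
equilibria: the critical case, \emph{Kinet. Relat. Models} 12 (2019), 727--748.

\bibitem{de} D. Dechicha, On the spectral problem and fractional diffusion limit for Fokker-Planck with(-out) drift and for
a general heavy tail equilibrium, arXiv:2412.00865.

\bibitem{dp} D. Dechicha, M. Puel, Fractional diffusion for Fokker-Planck equation with heavy tail equilibrium: an \`a la
Koch spectral method in any dimension, \emph{Asymptot. Anal.}, doi:10.3233/ASY-231870; arXiv:2303.07162.

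\bibitem{ek} S. N. Ethier, T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{ft1} N. Fournier, C. Tardif, One dimensional critical kinetic Fokker-Planck equations, Bessel and stable
processes, \emph{Comm. Math. Phys.} 381 (2021), 143--173.

\bibitem{ft} N. Fournier, C. Tardif, Anomalous diffusion for multi-dimensional critical kinetic Fokker-Planck equations,
\emph{Ann. Probab.} 48 (2020), 2359--2403; arXiv:1812.06806.

\bibitem{gmw} N. Georgiou, A. Mijatovi\'c, A. R. Wade, Invariance principle for non-homogeneous random walks,
arXiv:1801.07882.

\bibitem{g} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{imk} K. It\^o, H. P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1965.

\bibitem{kv} C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes
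and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{la} J. Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} 11 (1962), 749--772.

\bibitem{lms} C. Landim, D. Marcondes, I. Seo, A resolvent approach to metastability, arXiv:2102.00998.

\bibitem{lp} G. Lebeau, M. Puel, Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in
dimension 1, \emph{Comm. Math. Phys.} 366 (2019), 709--735.

\bibitem{mmm} A. Mellet, S. Mischler, C. Mouhot, Fractional diffusion limit for collisional kinetic equations,
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.

\bibitem{np} E. Nasreddine, M. Puel, Diffusion limit of Fokker-Planck equation with heavy tail equilibria,
\emph{ESAIM Math. Model. Numer. Anal.} 49 (2015), 1--17.

\bibitem{pv} E. Pardoux, A. Yu. Veretennikov, On the Poisson equation and diffusion approximation I,
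\emph{Ann. Probab.} 29 (2001), 1061--1085.

\end{thebibliography}

\end{document}
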